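\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\mY}{\mathbb Y}
\newcommand{\mX}{\mathbb X}
\newcommand{\bE}{\mathbb E}
\newcommand{\mR}{\mathbb R}
\newcommand{\T}{^{\top}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\begin{center}
{\bf\Large High-Dimensional Spatial Autoregression with\\[2pt] Cross-Response Spillovers by Commutator Instruments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the multivariate spatial autoregression (MSAR) in which any of $p$ responses may spill over into any other, and $p$ may be exponentially larger than the number of nodes. We show that the whole $p\times p$ spillover matrix can be estimated by linear programming. No exogenous instrument is needed, and the errors may contain any number of latent factors of any strength. The method rests on an algebraic identity. Whenever the weight matrix $W$ does not commute with its transpose, three explicit matrices turn the responses into linear instruments for their own spatial lags, and these instruments identify the spillovers globally. For all other $W$, no such instruments exist. With $s$ spillovers per response, the columnwise error is of order $(s\log p/N)^{1/2}$, where the effective sample size $N$ is an explicit function of $W$. A debiased estimator has uniform entrywise error of order $(\log p/N)^{1/2}$, selects the spillovers consistently, and is asymptotically normal, without sparsity of the inverse error covariance. Minimax lower bounds show that these rates are optimal for irregular contiguity and nearest-neighbor networks.
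\end{abstract}

\section{INTRODUCTION}

Observations on cities, firms and individuals are often linked through a known network. The spatial autoregressive (SAR) model is the usual way to measure how an outcome at one node depends on the outcomes of its neighbors (Anselin, 1988). For one response, it can be fitted by quasi-maximum likelihood (Lee, 2004), by linear and quadratic moments (Lee, 2007), or by using the neighbors' covariates as instruments (Bramoull\'e et al., 2009). The number of weight matrices may also be allowed to grow (Gupta and Robinson, 2018).

With $p$ responses, the scalar spatial parameter becomes a $p\times p$ matrix $D$. Its off-diagonal entries are the cross-response spillovers, such as the effect of wealth in neighboring cities on local retail sales. For fixed $p$, this multivariate SAR (MSAR) model is well understood. Kelejian and Prucha (2004) and Cohen-Cole et al.\ (2018) obtain instruments from exogenous covariates. Yang and Lee (2017) study the likelihood, and show that the covariance of the responses can also identify $D$, under linear independence conditions on $W$ and its transpose. Zhu et al.\ (2020) give a least squares method for large networks. More recent work adds endogenous links (Nath et al., 2025) and penalized model selection (Nishii et al., 2026). To our knowledge, none of these results covers $p$ larger than the number of nodes $n$.

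That regime is the subject of Shi et al.\ (2025), which is our starting point. They note that the full MSAR model is too expensive to fit when $p$ is large. They therefore take $D$ to be diagonal and give the errors a fixed number of latent factors, which they estimate by diversified projections (Fan and Liao, 2022). They leave both cross-response spillovers and a diverging number of factors as open problems. The obstacles are substantial. The likelihood contains the determinant of an $np\times np$ matrix and the inverse of a $p\times p$ error covariance. Quadratic moments lead to coupled nonconvex equations in $p^2$ unknowns. Classical instruments require strong covariates, and are unavailable for a panel of regional indicators that are all endogenous.

We solve both problems for every non-normal network, that is, whenever $WW\T\ne W\T W$. This holds for a row-normalized undirected network unless each component is regular, and for a nearest-neighbor network unless all in-degrees are equal. Our main observation is that the responses can then serve as their own \emph{linear} instruments. We construct three matrices whose relevance functions satisfy an exact B\'ezout identity. As a result, each column of $D$ solves a separate system of linear moment equations, and the solution is unique on the entire stable region. The factors never have to be estimated or counted.

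The estimator is computed in two steps. The first solves one linear program per response. The second removes the shrinkage bias by a convex program. We prove finite-sample rates, uniform selection consistency, asymptotic normality, and minimax lower bounds. When the effective sample size $N$ is of order $n$, all $p^2$ entries are estimated uniformly at the rate $(\log p/n)^{1/2}$. Shi et al.\ (2025) obtain $(\log p)^{1/\alpha}/\sqrt n$ for the $p$ entries of a diagonal $D$, where $\alpha\le2$ is the tail index of the errors. Their diagonal model, unlike ours, is also estimable on symmetric networks.

Several of our tools are borrowed. Identification from covariance restrictions appears in Lee (2007) and Rose (2017), and moments that are linear under homoskedasticity are familiar from dynamic panels (Ahn and Schmidt, 1995). The linear program is a Dantzig selector (Cand\`es and Tao, 2007), as used for instrumental variables by Gautier and Tsybakov (2011) and for vector autoregressions by Han et al.\ (2015). Debiasing is due to Zhang and Zhang (2014), van de Geer et al.\ (2014) and Javanmard and Montanari (2014). The use of an $\ell_\kappa$ penalty with $\kappa$ close to one is taken from Koltchinskii (2009). We believe that the instruments, their global relevance, and the resulting theory for MSAR are new.

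Section 2 presents the method and its theory. Section 3 applies the results to standard networks, and Section 4 discusses what remains open. The proofs are in the appendices.

\section{METHODOLOGY}

\subsection{The Model Setup}

Let $W=(w_{ii'})\in\mR^{n\times n}$ be a known weight matrix, $\mY\in\mR^{n\times p}$ the responses, and $\mX\in\mR^{n\times q}$ fixed covariates, which may be absent. The MSAR model is
\begin{equation}\label{model}
\mY=W\mY D+\mX B+\bE ,
\end{equation}
where $\bE$ has rows $\varepsilon_1\T,\dots,\varepsilon_n\T$. The target is $D=(D_{ab})$, and $B$ is a nuisance parameter. Write $d_j$ and $\beta_j$ for the $j$-th columns of $D$ and $B$. Let $s_j$ be the number of nonzero entries of $d_j$, and put $s=\max(1,s_1,\dots,s_p)$.

We use $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. For a matrix, $\|\cdot\|_1$ is the largest absolute column sum. The $j$-th coordinate vector is $e_j$, and $\|\xi\|_{\psi_\alpha}=\inf\{x>0:E\exp(|\xi/x|^\alpha)\le2\}$. Fix constants $C_0\ge1$, $\alpha\in(0,2]$ and $w,r>0$ with $wr<1$.

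\begin{itemize}
\item[\bf(C1)] {\sc(Errors)} The $\varepsilon_i$ are independent and identically distributed, with mean zero and covariance $\Sigma$. Moreover, $\lambda_{\min}(\Sigma)\ge1/C_0$, $\|\Sigma\|_{\max}\le C_0$, and $\|v\T\varepsilon_i\|_{\psi_\alpha}\le C_0(v\T\Sigma v)^{1/2}$ for all $v\in\mR^p$.
\item[\bf(C2)] {\sc(Stability)} For all $l\ge0$, $\|W^l\|\le C_0w^l$ and $\|D^l\|_1\le C_0r^l$. Also, $\|D\|\le C_0$.
\end{itemize}

Condition (C1) allows $\|\Sigma\|$ to be of order $p$, and imposes no sparsity on $\Sigma$ or $\Sigma^{-1}$. It covers factor models with any number of factors, provided that the factors and idiosyncratic terms are independent and sub-Weibull, with variances bounded below, and that each response has a loading vector of bounded norm. Independent and identically distributed random covariates of any dimension can be absorbed into $\bE$ in the same way.

Condition (C2) gives the reduced form $\mY=\sum_{l\ge0}W^l(\mX B+\bE)D^l$. For row-normalized $W$ and diagonal $D$, it follows from Condition (C6) of Shi et al.\ (2025), with $r=\rho_{\max}$ and $w=\rho_{\max}^{-1/2}$. Below, $c$ and $C$ denote positive constants that depend only on the fixed constants in the conditions and tuning parameters.

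\subsection{Identification by Commutator Instruments}

Suppose for now that there are no covariates. For any $A\in\mR^{n\times n}$, the reduced form gives
\begin{equation}\label{means}
E(\mY\T A\bE)=\sum_{l\ge0}\tr\{(W^l)\T A\}(D^l)\T\Sigma,\qquad
E(\bE\T AW\mY)=\Sigma\,\phi_A(D),
\end{equation}
where $\phi_A(z)=\sum_{l\ge0}\tr(AW^{l+1})z^l$. Hence $A\T\mY$ is a valid instrument if $A$ is orthogonal to all powers of $W$. Its relevance is governed by $\phi_A$, which could vanish at an eigenvalue of the unknown $D$. To exclude this, we use several matrices at once. Write $\phi_k=\phi_{A_k}$. We call $(A_0,A_1,A_2)$ an \emph{instrument system} if
\begin{align}
&\tr\{(W^l)\T A_k\}=0\quad\text{for all } l\ge0 \text{ and } k=0,1,2,\label{valid}\\
&\phi_0(z)+z\phi_1(z)+z^2\phi_2(z)=1\quad\text{for all } z \text{ near } 0.\label{bezout}
\end{align}
Both requirements involve $W$ only. Put $K=WW\T-W\T W$. If $K\ne0$, define
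\begin{equation}\label{comm}
A_k=\frac{W\T F_k-F_kW\T}{\|K\|_F^2},\qquad F_0=K,\quad F_1=-(WK+KW),\quad F_2=WKW .
\end{equation}

\begin{theorem}\label{thm1}
Assume (C1) and (C2), and that there are no covariates.
\begin{itemize}
\item[(a)] An instrument system exists if and only if $K\ne0$. In that case, \eqref{comm} is one.
\item[(b)] Let $Z=(\mY,W\mY)$. For any instrument system, $d=d_j$ is the only solution in $\mR^p$ of the linear equations $E\{Z\T A_k(\mY e_j-W\mY d)\}=0$, $k=0,1,2$.
\item[(c)] Suppose that $K=0$, and that $E(\mY\T A\bE)=0$ whenever $D$ is a small multiple of $I_p$. Then $E(\mY\T AW\mY)=0$ for every $D$ satisfying (C2).
\end{itemize}
\end{theorem}

Theorem \ref{thm1} is proved in Appendix A.1. It gives a dichotomy. On a non-normal network, the responses supply enough linear instruments to identify every stable $D$. On a normal network, every valid instrument of this form is irrelevant. The next condition measures the strength of an instrument system by a number $N$, which plays the role of the sample size.

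\begin{itemize}
\item[\bf(C3)] {\sc(Instrument strength)} The matrices $A_k$ form an instrument system, with $\|A_k\|_F^2\le C_0/N$, $\|A_k\|\le C_0/N$, and $|\tr\{(W^l)\T A_kW^{l'}\}|\le C_0l'w^{l+l'}$ for all $l,l'\ge0$.
\end{itemize}

Write $\tau=\|W-W\T\|_F$. Since $1=\tr(A_0W)=\tr\{A_0(W-W\T)\}$, we always have $N\le C_0\tau^2\le Cn$.

A second construction attains this bound on undirected networks. Let $w_{ii'}=a_{ii'}/n_i$, where $a_{ii'}=a_{i'i}\ge0$ and $n_i=\sum_{i'}a_{ii'}$. Set $n_i=1$ for an isolated node, and let $H=\diag(n_i)$. Define an antisymmetric matrix $J$ and three instruments by
\begin{equation}\label{undir}
J_{ii'}=\frac{2(w_{i'i}-w_{ii'})}{(n_i+n_{i'})\tau^2},\quad A_0=HJ,\quad A_1=-H(W\T J+JW),\quad A_2=HW\T JW .
\end{equation}

\begin{proposition}\label{prop}
Assume (C2). After enlarging $C_0$ by a fixed amount, (C3) holds in both of the following cases.
\begin{itemize}
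\item[(a)] $K\ne0$, the instruments are \eqref{comm}, and $N=\|K\|_F^2$.
\item[(b)] The network is undirected, $\tau>0$, and $n_i/n_{i'}\le C_0$ for all linked pairs. The instruments are \eqref{undir}, and $N=\tau^2$.
\end{itemize}
\end{proposition}

The proof is in Appendix A.2. Thus the relevance of the instruments is guaranteed by the network, and $N$ can be computed before the responses are seen.

\subsection{Linear Programming Estimators}

We remove the covariates by projection. Let $l_0=\lceil C_0\log n/\log\{1/(wr)\}\rceil$. Let $P$ be the orthogonal projection onto the complement of the columns of $\mX,W\mX,\dots,W^{l_0}\mX$, and let $m\le q(l_0+1)$ be the rank of $I_n-P$. Without covariates, $P=I_n$ and $m=0$. Put
\[
Y_0=P\mY,\qquad Y_1=PW\mY,\qquad Z=(Y_0,Y_1),\qquad U=P\bE=Y_0-Y_1D .
\]
Choose a number $t\ge\log p$, which sets the confidence level, and write $u=(t/N)^{1/2}$.

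\begin{itemize}
\item[\bf(C4)] {\sc(Dimensions)} We have $p\ge3$, $t^{4/\alpha}+m^2\le N$, and $\max_j\|\mX\beta_j\|\le n^{C_0}$.
\end{itemize}

Condition (C4) lets $\log p$ grow like $N^{\alpha/4}$, and $q$ like $\sqrt N/\log n$. It places no condition on the rank of $\mX$, and allows $B=0$. With $\lambda=C_\lambda u$ for a fixed $C_\lambda$, define
\begin{equation}\label{lp}
\wh d_j\in\argmin_{d\in\mR^p}\Big\{\|d\|_1:\ \max_{k=0,1,2}\big\|Z\T A_k(Y_0e_j-Y_1d)\big\|_\infty\le\lambda\Big\},
\end{equation}
and set $\wh d_j=0$ if the program is infeasible. These $p$ linear programs have $O(p)$ variables and constraints each, and can be solved in parallel. Write $\wh D=(\wh d_1,\dots,\wh d_p)$, $\wh U=Y_0-Y_1\wh D$ and $\wh\Sigma=\wh U\T\wh U/n$.

\begin{theorem}\label{thm2}
Assume (C1)--(C4), and let $C_\lambda$ be a sufficiently large constant. With probability at least $1-e^{-t}$, simultaneously for $1\le j\le p$,
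\[
\|\wh d_j-d_j\|\le C\min\big(\sqrt{s_j}\,u,\ \sqrt u\big),\qquad
\|\wh d_j-d_j\|_1\le Cs_ju,\qquad \|\wh\Sigma-\Sigma\|_{\max}\le Csu .
\]
\end{theorem}

Theorem \ref{thm2} is proved in Appendix A.3. With $t=\log p$, it gives the rate $(s\log p/N)^{1/2}$ with no restriction on $s$. The bound $\sqrt u$ shows that $\wh D$ is consistent even if $D$ is not sparse. No restricted eigenvalue condition is assumed, because \eqref{bezout} supplies it.

\subsection{Debiased Estimators and Uniform Selection Consistency}

The usual debiasing step needs an estimate of $\Sigma^{-1}$, which is not available under (C1). Nor can we condition on the design, because the instruments are built from the errors. We instead use a strongly convex penalty, so that the estimated correction is close to a nonrandom one. Let $\kappa=1+1/t$ and $\eta=(ut)^{1/2}$. For $1\le a\le p$ and $k=0,1,2$, define
\begin{equation}\label{omega}
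\wh\omega_{ak}=\argmin_{\omega\in\mR^p}\Big\{\tfrac12\omega\T\wh\Sigma\omega-e_a\T\wh D^k\omega+\tfrac\eta2\|\omega\|_\kappa^2\Big\}.
\end{equation}
Let $\omega_{ak}$ be the minimizer with $(\Sigma,D)$ in place of $(\wh\Sigma,\wh D)$. The debiased estimator and its leading error term are
\[
\wt D_{ab}=\wh D_{ab}+\sum_{k=0}^2\wh\omega_{ak}\T\wh U\T A_k\wh Ue_b,\qquad
\Lambda_{ab}=\sum_{k=0}^2(\bE\omega_{ak})\T A_k\bE e_b .
\]

\begin{theorem}\label{thm3}
Assume the conditions of Theorem \ref{thm2}, and that $\zeta=s(t^3/N)^{1/8}\le1$. With probability at least $1-2e^{-t}$,
\[
\|\wt D-D-\Lambda\|_{\max}\le C\Big(\zeta u+\frac{m+t^{2/\alpha}}N\Big),\qquad \|\wt D-D\|_{\max}\le C_2u ,
\]
where $C_2$ is a constant. If all nonzero entries of $D$ exceed $2C_2u$ in absolute value, then on the same event, thresholding $\wt D$ at $C_2u$ recovers the support and the signs of $D$.
\end{theorem}

The proof is in Appendix A.4. The entrywise rate does not involve $s$, and the selection is uniform over all $p^2$ possible spillovers.

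We next turn to confidence intervals. Fix $(a,b)$, and write $x_k=\omega_{ak}\T\varepsilon_1$ and $y=e_b\T\varepsilon_1$. Let $A_k^\circ$ be $A_k$ with its diagonal set to zero. Then $\Lambda_{ab}$ has mean zero and variance
\begin{align}
V_{ab}=\sum_{k,k'}\Big\{&\tr(A_k^\circ A_{k'}^{\circ\top})E(x_kx_{k'})E(y^2)+\tr(A_k^\circ A_{k'}^\circ)E(x_ky)E(x_{k'}y)\nonumber\\
&+\sum_i(A_k)_{ii}(A_{k'})_{ii}\cov(x_ky,x_{k'}y)\Big\}.\label{V}
\end{align}
Define $\wh V_{ab}$ by replacing these moments with the empirical moments of the vectors $\wh U\wh\omega_{ak}$ and $\wh Ue_b$.

\begin{theorem}\label{thm4}
Consider a sequence of models satisfying the conditions of Theorem \ref{thm2}, with $t\to\infty$ and $s^8t^{3+8/\alpha}+m^2=o(N)$. For any sequence of pairs $(a,b)$ with $\liminf NV_{ab}>0$,
\[
(\wt D_{ab}-D_{ab})/\wh V_{ab}^{1/2}\to_dN(0,1).
\]
Moreover, $V_{ab}\le C/N$ for every pair. If the errors are Gaussian or the $A_k$ have zero diagonals, then eventually $V_{ab}\ge c/\|W\|_F^2$ for every pair.
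\end{theorem}

Theorem \ref{thm4} is proved in Appendix A.5. It needs no minimum signal strength and no sample splitting. The instruments \eqref{undir} have zero diagonals, so for them the variance condition holds automatically when $\tau$ is of the same order as $\|W\|_F$.

\subsection{Minimax Lower Bounds}

Let $\mathcal D_s$ be the set of matrices with at most $s$ nonzero entries per column and $\max(\|D\|_1,\|D\|)\le r$. The following bounds hold on every network, even when the error distribution is known. We read $1/0$ as $\infty$.

\begin{theorem}\label{thm5}
Let $W$ satisfy (C2), let $\varepsilon_i\sim N(0,I_p)$, and suppose that there are no covariates. Assume that $p$ exceeds an absolute constant and that $1\le s\le\sqrt p$. Every estimator $\check D$ satisfies
\begin{align*}
&\sup_{D\in\mathcal D_s}\Pr\Big[\|\check D-D\|_{\max}\ge c\min\Big\{1,\frac{\sqrt{\log p}}\tau\Big\}\Big]\ge\frac12,\\
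&\sup_{D\in\mathcal D_s}\Pr\Big[\max_j\|\check d_j-d_j\|\ge c\min\Big\{\frac{\sqrt{s\log p}}\tau,\Big(\frac{s\log p}{\|W\|_F^2}\Big)^{1/4},\frac1{\sqrt s}\Big\}\Big]\ge\frac12 .
\end{align*}
\end{theorem}

The proof is in Appendix A.6. Take $t=\log p$, and suppose that $N$ is of order $\tau^2$. Then the entrywise rate in Theorem \ref{thm3} is minimax optimal. Its signal condition is also optimal for sign recovery, since the matrices used for the first bound differ only in signs. The columnwise rate in Theorem \ref{thm2} is optimal if, in addition, $s^2\log p\le\tau^2$ and $s\|W\|_F^2\log p\le\tau^4$. If $W$ is symmetric, no estimator is uniformly consistent over $\mathcal D_s$.

\section{NETWORK EXAMPLES}

We evaluate the rates analytically for three common designs. No simulations are reported.

{\sc Example 1.} (Contiguity and distance weights) For an undirected network with $\max_in_i/\min_in_i$ bounded, $W$ is similar to a symmetric contraction through $H^{1/2}$. Hence the bound on $W^l$ in (C2) holds with $w=1$. Proposition \ref{prop}(b) gives
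\[
N=\tau^2=\sum_{i,i'}a_{ii'}^2(n_i^{-1}-n_{i'}^{-1})^2 .
\]
The entrywise rate is therefore optimal on every such network, within the range of Theorem \ref{thm3}. For binary links and bounded degrees, $N$ is of the order of the number of links that join nodes of unequal degree. If there are at least $cn$ such links, the two minimax rates are $(\log p/n)^{1/2}$ and $(s\log p/n)^{1/2}$.

{\sc Example 2.} (Lattices) On a square grid where each cell is linked to the cells sharing a side with it, unequal degrees occur only along the boundary. Thus $N$ is of order $\sqrt n$, and the entrywise minimax rate is $(\log p)^{1/2}n^{-1/4}$. On a torus, $W$ is symmetric and $D$ is not identified without covariates.

{\sc Example 3.} (Nearest neighbors) Let each node give weight $1/k$ to each of $k$ others, and let $b_i$ be the in-degree of node $i$. Then $K_{ii}=(k-b_i)/k^2$, so Proposition \ref{prop}(a) gives $N\ge k^{-4}\sum_i(b_i-k)^2$. Suppose that $k$ and the $b_i$ are bounded, and that $b_i\ne k$ for a fixed fraction of the nodes. Then $N$, $\tau^2$ and $\|W\|_F^2$ are all of order $n$, and the minimax rates are again $(\log p/n)^{1/2}$ and $(s\log p/n)^{1/2}$.

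\section{CONCLUDING REMARKS}

On non-normal networks, the full high-dimensional MSAR model reduces to separate linear instrumental variable problems. This gives optimal estimation and valid inference for cross-response spillovers without modeling the latent factors. Three questions remain. First, our upper bounds do not cover networks that are normal but not symmetric, such as disjoint directed triangles, and they match the lower bounds only when $N$ is of order $\tau^2$. Second, the instruments rely on a common error covariance across nodes, as the Gaussian likelihood does. Third, we have not optimized the power of $s$ in Theorems \ref{thm3} and \ref{thm4} or the asymptotic variance, and the tuning constants depend on the bounds in (C1)--(C4). An efficient version with data-driven tuning would be useful.

\appendix
\section{PROOFS OF THE MAIN RESULTS}

Throughout, sums over $k$ run from $0$ to $2$. For small $z$, put $S=I_n-zW$ and $G=WS^{-1}$. Then $\phi_A(z)=\tr(AG)$ and $SG=GS=W$.

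\subsection{Proof of Theorem \ref{thm1}}

(a) Let $K\ne0$. Since $W\T$ commutes with its powers, \eqref{comm} satisfies \eqref{valid}. Next, $\sum_kz^kF_k=SKS$, and
\[
S(GW\T-W\T G)S=WW\T S-SW\T W=K .
\]
It follows that
\[
\|K\|_F^2\sum_kz^k\phi_k(z)=\tr\{(W\T SKS-SKSW\T)G\}=\tr\{SKS(GW\T-W\T G)\}=\tr(K^2).
\]
As $K$ is symmetric, this is \eqref{bezout}. Conversely, if $K=0$, then $W$ is a polynomial in $W\T$, by the spectral theorem and interpolation. So \eqref{valid} forces $\phi_0(0)=\tr(A_0W)=0$, which contradicts \eqref{bezout}.

(b) By the reduced form and \eqref{valid}, $E(Z\T A_k\bE)=0$. Hence $d_j$ is a solution. Let $d_j-\delta$ be another one, so that $E(Z\T A_kW\mY)\delta=0$. Since $\bE=\mY-W\mY D$ is a linear function of the columns of $Z$, \eqref{means} gives $\Sigma\phi_k(D)\delta=0$ for each $k$. The series $\phi_k(D)$ converge absolutely by (C2), so \eqref{bezout} implies
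\begin{equation}\label{bezD}
\sum_kD^k\phi_k(D)=I_p .
\end{equation}
Therefore $\delta=0$.

(c) By \eqref{means}, $\tr\{(W^l)\T A\}=0$ for all $l$. Each $W^{l'}(W^l)\T$ is a polynomial in $W\T$, so $\tr\{(W^l)\T AW^{l'}\}=0$ for all $l,l'$. These traces are the coefficients in the expansion of $E(\mY\T AW\mY)$. \qed

\subsection{Proof of Proposition \ref{prop}}

(a) Both $\|W\|$ and $\|K\|$ are bounded, which gives the two norm bounds. Also,
\[
\|K\|_F^2\tr\{(W^l)\T A_kW^{l'}\}=\tr\{(W^l)\T F_k(W^{l'}W\T-W\T W^{l'})\},
\]
and $W^{l'}W\T-W\T W^{l'}=\sum_{i=0}^{l'-1}W^iKW^{l'-1-i}$. The right side is thus at most $Cl'w^{l+l'}\|K\|_F^2$ in absolute value.

(b) Since $HW$ is symmetric, so is $(W^l)\T H$ for every $l$. Each $H^{-1}A_k$ is antisymmetric, which gives \eqref{valid} and the zero diagonals. Next, $\sum_kz^kA_k=HS\T JS$, and
\[
S(GH-HG\T)S\T=WHS\T-SHW\T=WH-HW\T .
\]
Because $n_iw_{ii'}=n_{i'}w_{i'i}$, the last matrix has entries $(n_i+n_{i'})(w_{ii'}-w_{i'i})$. By the antisymmetry of $S\T JS$,
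\[
\sum_kz^k\phi_k(z)=\tfrac12\tr\{S\T JS(GH-HG\T)\}=\tfrac12\tr\{J(WH-HW\T)\}=1 .
\]
The entries of $A_0$ are bounded by $2|w_{ii'}-w_{i'i}|/\tau^2$. Hence $\|A_0\|_F\le2/\tau$ and, as $W$ is nonnegative, $\|A_0\|\le4\|W\|/\tau^2$. The matrix $\bar W=HW\T H^{-1}$ is nonnegative and entrywise at most $C_0W\T$, so $\|\bar W\|\le C$. The norm bounds then extend to $A_1=-(\bar WA_0+A_0W)$ and $A_2=\bar WA_0W$. Finally, by \eqref{valid},
\[
\tr\{(W^l)\T A_kW^{l'}\}=\tr\big[(W^l)\T A_k\{W^{l'}-(W\T)^{l'}\}\big],
\]
and telescoping gives $\|W^{l'}-(W\T)^{l'}\|_F\le Cl'w^{l'}\tau$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Work on the event of Lemma \ref{lem2} in Appendix B, and let $C_\lambda\ge C_1$. By \eqref{g1}, $d_j$ is feasible in \eqref{lp}. Hence $\|\wh d_j\|_1\le\|d_j\|_1\le C$, and $\delta=d_j-\wh d_j$ satisfies $\|\delta\|_1\le C$. Comparing the two $\ell_1$ norms on and off the support of $d_j$ also gives $\|\delta\|_1\le2\sqrt{s_j}\|\delta\|$.

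Both vectors are feasible, so $\|Z\T A_kY_1\delta\|_\infty\le2\lambda$. Since $U=Y_0-Y_1D$,
\[
\|U\T A_kY_1\delta\|_\infty\le2(1+\|D\|_1)\lambda .
\]
Put $v_k=\phi_k(D)\delta$. By \eqref{g1} and $\|\delta\|_1\le C$, we obtain $\|\Sigma v_k\|_\infty\le Cu$. Conditions (C2) and (C3) give
\begin{equation}\label{phib}
\|\phi_k(D)\|_1\le C\sum_{l\ge0}(l+1)(wr)^l\le C .
\end{equation}
Therefore
\[
\|v_k\|^2\le C_0v_k\T\Sigma v_k\le Cu\|v_k\|_1\le Cu\|\delta\|_1 .
\]
By \eqref{bezD}, $\delta=v_0+Dv_1+D^2v_2$, so $\|\delta\|^2\le Cu\|\delta\|_1$. The two bounds on $\|\delta\|_1$ now give the claims for $\wh d_j$.

Let $\Delta=D-\wh D$, so that $\wh U=U+Y_1\Delta$ and $\|\Delta\|_1\le C\min(1,su)$. Expanding $\wh\Sigma$ and using \eqref{g2} gives $\|\wh\Sigma-\Sigma\|_{\max}\le C(u+\|\Delta\|_1+\|\Delta\|_1^2)\le Csu$. \qed

\subsection{Proof of Theorem \ref{thm3}}

Note that $ut=\eta^2$, $\zeta=s\eta^{1/2}$ and $\eta\le1$. Let $f(\omega)=\|\omega\|_\kappa^2/2$. We use the following facts. First, $\|\omega\|_\kappa\le\|\omega\|_1\le e\|\omega\|_\kappa$, because $t\ge\log p$. Second, $\omega\T\nabla f(\omega)=\|\omega\|_\kappa^2$ and $\|\nabla f(\omega)\|_\infty\le\|\omega\|_\kappa$. Third, for $1<\kappa\le2$, the function $f$ is $(\kappa-1)$-strongly convex in the $\ell_\kappa$ norm (Ball et al., 1994):
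\begin{equation}\label{sc}
\{\nabla f(\omega)-\nabla f(\omega')\}\T(\omega-\omega')\ge(\kappa-1)\|\omega-\omega'\|_\kappa^2 .
\end{equation}
Fix $a$ and drop it from the subscripts. Put $g_k=(D^k)\T e_a$ and $\wh g_k=(\wh D^k)\T e_a$.

{\it Step 1: the population correction.} The first-order condition is $\Sigma\omega_k+\eta\nabla f(\omega_k)=g_k$. Hence
\[
\omega_k\T\Sigma\omega_k+\eta\|\omega_k\|_\kappa^2=g_k\T\omega_k\le C\|\omega_k\|\le C(\omega_k\T\Sigma\omega_k)^{1/2}.
\]
It follows that
\begin{equation}\label{ob}
\omega_k\T\Sigma\omega_k\le C,\qquad\|\omega_k\|_1\le C\eta^{-1/2},\qquad\|\Sigma\omega_k-g_k\|_\infty\le C\eta^{1/2}.
\end{equation}

{\it Step 2: stability.} Work on the event of Lemma \ref{lem2}. By Theorem \ref{thm2}, $\|\wh g_k-g_k\|_\infty\le\|\wh D^k-D^k\|_1\le Csu$. Let $h_k=\wh\omega_k-\omega_k$. Subtracting the two first-order conditions and multiplying by $h_k\T$ gives
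\[
h_k\T\wh\Sigma h_k+\eta h_k\T\{\nabla f(\wh\omega_k)-\nabla f(\omega_k)\}=h_k\T\{\wh g_k-g_k-(\wh\Sigma-\Sigma)\omega_k\}.
\]
The left side is at least $\eta\|h_k\|_1^2/(e^2t)$ by \eqref{sc}. The right side is at most $Csu\eta^{-1/2}\|h_k\|_1$. Thus
\begin{equation}\label{hb}
\|h_k\|_1\le Csut\eta^{-3/2}=C\zeta .
\end{equation}

{\it Step 3: expansion.} Let $M_k=\wh U\T A_k\wh U$. The constraints in \eqref{lp} and $\|\wh D\|_1\le C$ give $\|M_k\|_{\max}\le Cu$. Moreover, $M_k=U\T A_kU+\Sigma\phi_k(D)\Delta+R_k$, where
\[
R_k=\{U\T A_kY_1-\Sigma\phi_k(D)\}\Delta+\Delta\T Y_1\T A_kU+\Delta\T Y_1\T A_kY_1\Delta .
\]
By Lemma \ref{lem2}, $\|R_k\|_{\max}\le Cs^2u^2$. By \eqref{bezD}, $\sum_kg_k\T\phi_k(D)\Delta e_b=\Delta_{ab}$. Therefore
\[
\wt D_{ab}-D_{ab}=\sum_k\omega_k\T U\T A_kUe_b+\sum_k\big\{h_k\T M_k+(\Sigma\omega_k-g_k)\T\phi_k(D)\Delta+\omega_k\T R_k\big\}e_b .
\]
By \eqref{phib}, \eqref{ob} and \eqref{hb}, the second sum is at most $C(\zeta u+\eta^{1/2}su+\eta^{-1/2}s^2u^2)\le C\zeta u$ in absolute value.

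{\it Step 4: the leading term.} The $\omega_k$ are nonrandom, so Lemma \ref{lem1} applies with $\nu=7t$. As $\tr A_k=0$, it gives $\|\Lambda_{ab}\|_{L^\nu}\le Cu$. The first sum in Step 3 differs from $\Lambda_{ab}$ by the same form with $PA_kP-A_k$ in place of $A_k$. This matrix has rank at most $2m$ and spectral norm at most $C/N$. So the difference has $L^\nu$ norm at most $C(m+t^{2/\alpha})/N\le Cu$. Each of these $2p^2$ variables exceeds $e$ times its bound with probability at most $e^{-7t}$. A union bound proves both inequalities, and the claim about thresholding follows. \qed

\subsection{Proof of Theorem \ref{thm4}}

The assumptions give $\zeta t^{1/\alpha}\to0$ and $m+t^{2/\alpha}=o(\sqrt N)$. Since $\alpha\le2$, Theorem \ref{thm3} yields $\sqrt N(\wt D_{ab}-D_{ab}-\Lambda_{ab})\to_p0$. Lemma \ref{lem1} with $\nu=2$ gives $V_{ab}\le C/N$.

{\it Step 1: normality.} We use the martingale method, as in Kelejian and Prucha (2001). Let $\xi_i=(\omega_0,\omega_1,\omega_2,e_b)\T\varepsilon_i\in\mR^4$, with covariance $\Gamma$. By \eqref{ob} and (C1), its moments of each fixed order are bounded. Stack the $\xi_i$ into $\xi$. Then $\sqrt N\Lambda_{ab}=\xi\T Q\xi$ for a symmetric matrix $Q$ with $4\times4$ blocks $Q_{ii'}$, where $\|Q\|_F\le C$ and $\|Q\|\le CN^{-1/2}$. The row masses $\pi_i=\sum_{i'}\|Q_{ii'}\|_F^2$ satisfy $\pi_i\le C/N$ and $\sum_i\pi_i\le C$.

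Let $T$ be the strictly lower block-triangular part of $Q$. Split $\{1,\dots,n\}$ into at most $CN^{1/3}$ consecutive intervals, each of mass at most $CN^{-1/3}$. The part of $T$ inside the intervals is block diagonal, so its norm is at most $CN^{-1/6}$. The rest is a sum of at most $CN^{1/3}$ rectangular submatrices of $Q$. Hence $\|T\|\le CN^{-1/6}$.

Put $\chi_i=\xi_i\T Q_{ii}\xi_i-\tr(Q_{ii}\Gamma)$. Then $\sqrt N\Lambda_{ab}$ is the sum of the martingale differences $\chi_i+2\xi_i\T(T\xi)_i$. Their fourth moments sum to at most $C\sum_i\pi_i^2\to0$. Their conditional variances sum to
\[
\sum_iE\chi_i^2+4\gamma\T T\xi+4\xi\T T\T(I_n\otimes\Gamma)T\xi,\qquad\gamma_i=E(\chi_i\xi_i),\quad\|\gamma\|\le C .
\]
This sum has mean $NV_{ab}$, and its variance is at most $C\|T\|^2(\|\gamma\|^2+\|T\|_F^2)\to0$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives $\Lambda_{ab}/V_{ab}^{1/2}\to_dN(0,1)$.

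{\it Step 2: the variance estimator.} Write $|x|_4=(n^{-1}\sum_ix_i^4)^{1/4}$. We have
\[
\wh U\wh\omega_k-\bE\omega_k=(P-I_n)\bE\omega_k+Uh_k+Y_1\Delta\wh\omega_k .
\]
By \eqref{lin}, $E|(P-I_n)\bE\omega_k|_4^4\le Cn^{-1}\sum_i(1-P_{ii})^2\le Cm/n\to0$. By \eqref{lin} and the representation \eqref{rep}, each entry of $U$ and $Y_1$ has $L^\nu$ norm at most $C\nu^{1/\alpha}$. Taking $\nu=7t$ shows that the largest $|\cdot|_4$ norm of their columns is $O_p(t^{1/\alpha})$. Also, $\|h_k\|_1+\|\Delta\wh\omega_k\|_1\le C\zeta$ with probability tending to one. Hence $|\wh U\wh\omega_k-\bE\omega_k|_4\to_p0$, and in the same way $|\wh Ue_b-\bE e_b|_4\to_p0$.

By H\"older's and Chebyshev's inequalities, all the moments in \eqref{V} are estimated consistently. Their coefficients are $O(1/N)$, so $N(\wh V_{ab}-V_{ab})\to_p0$. This proves the limit law.

{\it Step 3: the lower bound on the variance.} With zero diagonals, \eqref{V} depends on second moments only. We may therefore assume that the errors are Gaussian. Put
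\[
R=\sum_{l\ge0}(\bE\Sigma^{-1}e_b)\T W^{l+1}\bE D^le_a .
\]
Since $(\Sigma^{-1})_{bb}\le C_0$, Lemma \ref{lem1} gives $\var(R)\le C\|W\|_F^2$. In Wick's formula for $\cov(\Lambda_{ab},R)$, one pairing carries the factor $\tr(A_k\T W^{l+1})$, which is zero. The other pairing gives
\[
\cov(\Lambda_{ab},R)=\sum_k\omega_k\T\Sigma\phi_k(D)e_a=1+O(\eta^{1/2}),
\]
by \eqref{bezD}, \eqref{phib} and \eqref{ob}. As $\eta\to0$, the Cauchy--Schwarz inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm5}}

Consider antisymmetric matrices $D$ with $\|D\|\|W\|\le1/2$. The vector $\mathrm{vec}(\mY)$ is centered Gaussian, with precision matrix
\[
\Theta_D=(I-D\otimes W\T)(I-D\T\otimes W)=I+D\otimes(W-W\T)+DD\T\otimes W\T W .
\]
Its eigenvalues lie in $[1/4,9/4]$. The Kullback--Leibler divergence between two such models $D_1,D_2$ is therefore at most
\begin{equation}\label{kl}
C\|\Theta_{D_1}-\Theta_{D_2}\|_F^2\le C\tau^2\|D_1-D_2\|_F^2+C\|W\|_F^2\|D_1D_1\T-D_2D_2\T\|_F^2 .
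\end{equation}
By Fano's inequality, if $M$ models have pairwise divergences at most $\beta$, then any rule for choosing among them errs with probability at least $1-(\beta+\log2)/\log M$ under one of them. Below, $\theta$ is a small constant times the minimum in the relevant bound. This ensures that the matrices lie in $\mathcal D_s$ and satisfy $\|D\|\|W\|\le1/2$.

For the first bound, take $\lfloor p/2\rfloor$ diagonal blocks equal to $\theta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with zeros elsewhere. Form $M=\lfloor p/2\rfloor$ matrices by reversing the sign of one block at a time. They are $2\theta$ apart in $\|\cdot\|_{\max}$, and they share the same $DD\T$. By \eqref{kl}, $\beta\le C\theta^2\tau^2\le(\log M)/4$, and the bound follows.

For the second bound, consider the $s$-subsets of $\{2,\dots,p\}$. The fraction that meet a given one in more than $s/2$ points is at most $2^s\{s/(p-1)\}^{s/2}\le p^{-s/5}$ for large $p$. A greedy choice thus gives $M\ge p^{s/5}$ subsets with pairwise intersections of size at most $s/2$. For each of them, let $v$ be its indicator vector divided by $\sqrt s$, and put $D=\theta(ve_1\T-e_1v\T)$. Then $\|D\|=\theta$ and $\|D\|_1\le\theta\sqrt s$, and the first columns are at least $\theta$ apart. By \eqref{kl}, $\beta\le C(\theta^2\tau^2+\theta^4\|W\|_F^2)\le(\log M)/4$, and the bound follows. \qed

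\section{TECHNICAL LEMMAS}

We use the Hanson--Wright inequality of Sambale (2020, Theorem 2.1) in its moment form. If $\xi$ has independent centered entries with $\|\xi_i\|_{\psi_\alpha}\le1$ and $M$ is symmetric, then for $\nu\ge2$,
\begin{equation}\label{hw}
\|\xi\T M\xi-E\xi\T M\xi\|_{L^\nu}\le C_\alpha\big(\sqrt\nu\|M\|_F+\nu^{2/\alpha}\|M\|\big).
\end{equation}

\begin{lemma}\label{lem1}
Assume (C1), and let $v_1\T\Sigma v_1\le1$ and $v_2\T\Sigma v_2\le1$. For any $M\in\mR^{n\times n}$, $z\in\mR^n$ and $\nu\ge2$,
\begin{align}
\|(\bE v_1)\T M\bE v_2-\tr(M)v_1\T\Sigma v_2\|_{L^\nu}&\le C\big(\sqrt\nu\|M\|_F+\nu^{2/\alpha}\|M\|\big),\label{bil}\\
\|z\T\bE v_1\|_{L^\nu}&\le C\nu^{1/\alpha}\|z\| .\label{lin}
\end{align}
\end{lemma}

\begin{proof}
Let $x=\bE v_1$ and $y=\bE v_2$. For the diagonal part of $M$, write $4x_iy_i=(x_i+y_i)^2-(x_i-y_i)^2$ and apply \eqref{hw} twice. The off-diagonal part is four times the average of $\sum_{i\in\mathcal I,\,i'\notin\mathcal I}M_{ii'}x_iy_{i'}$ over all subsets $\mathcal I$ of the nodes. Each such sum is a centered quadratic form in independent variables, and its matrix is a symmetrized submatrix of $M$. Then \eqref{hw} and Minkowski's inequality give \eqref{bil}. Taking $M=zz\T$ and $v_2=v_1$ gives \eqref{lin}.
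\end{proof}

\begin{lemma}\label{lem2}
Assume (C1)--(C4). There is a constant $C_1$ such that, with probability at least $1-e^{-t}$, for $k=0,1,2$,
\begin{gather}
\|Z\T A_kU\|_{\max}+\|U\T A_kY_1-\Sigma\phi_k(D)\|_{\max}\le C_1u,\qquad\|Y_1\T A_kY_1\|_{\max}\le C_1,\label{g1}\\
\|U\T U/n-\Sigma\|_{\max}\le C_1u,\qquad\|U\T Y_1/n\|_{\max}+\|Y_1\T Y_1/n\|_{\max}\le C_1.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mY^\circ=\sum_{l\ge0}W^l\bE D^l$. Each $F\in\{Y_0,Y_1,U\}$ can be written as
\begin{equation}\label{rep}
F=PF^\circ+\mu_F,
\end{equation}
where $F^\circ$ is $\mY^\circ$, $W\mY^\circ$ or $\bE$, respectively, and $\mu_F$ is nonrandom. Since $PW^l\mX=0$ for $l\le l_0$, each column of $\mu_F$ has norm at most $Cn^{C_0}\sum_{l\ge l_0}(wr)^l\le C$.

Let $M\in\{A_0,A_1,A_2,I_n/n\}$. As $N\le Cn$, we have $\|M\|_F^2\le C/N$ and $\|M\|\le C/N$. Take $F_1,F_2\in\{Y_0,Y_1,U\}$ and $\nu=7t$. An entry of $F_1^{\circ\top}PMPF_2^\circ$ is a linear combination of the forms $(\bE e_j)\T(W^l)\T PMPW^{l'}\bE e_{j'}$. For given $(l,l')$, the absolute coefficients sum to at most $Cr^{l+l'}$. By \eqref{bil}, Minkowski's inequality and $wr<1$, the entry is within $C(u+t^{2/\alpha}/N)$ of its mean in $L^\nu$.

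The matrix $PMP-M$ has rank at most $2m$ and norm at most $C/N$. Deleting both copies of $P$ therefore changes the mean by at most $Cm/N$. By \eqref{lin}, the terms of $F_1\T MF_2$ that involve $\mu_{F_1}$ or $\mu_{F_2}$ have $L^\nu$ norm at most $Ct^{1/\alpha}/N$. In view of (C4), every entry of
\[
F_1\T MF_2-E(F_1^{\circ\top}MF_2^\circ)
\]
has $L^\nu$ norm at most $Cu$. There are $36p^2$ entries in all. By Markov's inequality, none exceeds $eCu$ outside an event of probability $36p^2e^{-7t}\le e^{-t}$.

It remains to evaluate the means. For $M=A_k$ and $F_2=U$, they vanish by \eqref{valid}. For $M=A_k$ and $(F_1,F_2)=(U,Y_1)$, the mean is $\Sigma\phi_k(D)$. For $M=I_n/n$ and $F_1=F_2=U$, it is $\Sigma$. The other means have bounded entries, because $|\tr\{(W^l)\T MW^{l'}\}|\le C(1+l')w^{l+l'}$ by (C2) and (C3). Since $u\le1$, the lemma follows.
\end{proof}

\section*{REFERENCES}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

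Ahn, S. C., and Schmidt, P. (1995). Efficient estimation of models for dynamic panel data. {\it J. Econometrics}, 68, 5--27.

Anselin, L. (1988). {\it Spatial Econometrics: Methods and Models}. Kluwer.

Ball, K., Carlen, E. A., and Lieb, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. {\it Invent. Math.}, 115, 463--482.

Bramoull\'e, Y., Djebbari, H., and Fortin, B. (2009). Identification of peer effects through social networks. {\it J. Econometrics}, 150, 41--55.

Cand\`es, E., and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. {\it Ann. Statist.}, 35, 2313--2351.

Cohen-Cole, E., Liu, X., and Zenou, Y. (2018). Multivariate choices and identification of social interactions. {\it J. Appl. Econometrics}, 33, 165--178.

Fan, J., and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. {\it J. Amer. Statist. Assoc.}, 117, 909--924.

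Gautier, E., and Tsybakov, A. B. (2011). High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454.

Gupta, A., and Robinson, P. M. (2018). Pseudo maximum likelihood estimation of spatial autoregressive models with increasing dimension. {\it J. Econometrics}, 202, 92--107.

Hall, P., and Heyde, C. C. (1980). {\it Martingale Limit Theory and Its Application}. Academic Press.

Han, F., Lu, H., and Liu, H. (2015). A direct estimation of high dimensional stationary vector autoregressions. {\it J. Mach. Learn. Res.}, 16, 3115--3150.

Javanmard, A., and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. {\it J. Mach. Learn. Res.}, 15, 2869--2909.

Kelejian, H. H., and Prucha, I. R. (2001). On the asymptotic distribution of the Moran $I$ test statistic with applications. {\it J. Econometrics}, 104, 219--257.

Kelejian, H. H., and Prucha, I. R. (2004). Estimation of simultaneous systems of spatially interrelated cross sectional equations. {\it J. Econometrics}, 118, 27--50.

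Koltchinskii, V. (2009). Sparsity in penalized empirical risk minimization. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, 45, 7--57.

Lee, L.-F. (2004). Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. {\it Econometrica}, 72, 1899--1925.

Lee, L.-F. (2007). GMM and 2SLS estimation of mixed regressive, spatial autoregressive models. {\it J. Econometrics}, 137, 489--514.

Nath, S., Hong, J., Chang, J. H., Warren, K., and Paul, S. (2025). Recidivism prediction, peer effect estimation, and prediction-powered inference with LLM text measures. arXiv:2509.20634.

Nishii, R., Ohta, S., and Tanaka, S. (2026). Multivariate spatio-temporal regression with penalized model selection and an empirical application. arXiv:2608.19664.

Rose, C. D. (2017). Identification of peer effects through social networks using variance restrictions. {\it Econometrics J.}, 20, S47--S60.

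Sambale, H. (2020). Some notes on concentration for $\alpha$-subexponential random variables. arXiv:2002.10761. Published in {\it High Dimensional Probability IX} (2023).

Shi, J., Zhu, X., Zhou, J., Yu, B., and Wang, H. (2025). High-dimensional spatial autoregression with latent factors by diversified projections. arXiv:2509.00742.

van de Geer, S., B\"uhlmann, P., Ritov, Y., and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. {\it Ann. Statist.}, 42, 1166--1202.

Yang, K., and Lee, L.-F. (2017). Identification and QML estimation of multivariate and simultaneous equations spatial autoregressive models. {\it J. Econometrics}, 196, 196--214.

Zhang, C.-H., and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. {\it J. R. Stat. Soc. B}, 76, 217--242.

Zhu, X., Huang, D., Pan, R., and Wang, H. (2020). Multivariate spatial autoregressive model for large scale social networks. {\it J. Econometrics}, 215, 591--606.
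\par\endgroup

\end{document}
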